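\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tf}{\tilde f}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Local Smoothing with one Trapped Orbit]
{A Short Proof of Local Smoothing for Manifolds with one Trapped Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On non-compact manifolds with boundary whose only trapped ray is a
hyperbolic closed geodesic, we give a short proof of Christianson's
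resolvent estimate with logarithmic loss, and of the local smoothing
estimate
\[
\int_0^T\|\rho_s e^{it(\Delta_g-V)}u_0\|^2_{H^{1/2-\epsilon}}\,dt
\le C\|u_0\|_{L^2}^2 .
\]
The dimension is arbitrary and the geodesic may reflect transversally.
Near the orbit we use only symbols independent of the frequency and
Egorov's theorem over one period. No normal form, escape function,
exotic calculus or complex analysis is needed.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to derive the high energy resolvent bound of
Christianson \cite{Ch} from elementary facts about the powers of one
contraction on $L^2$. Local smoothing for the Schr\"odinger equation
follows. We begin with the geometry, which is that of \cite{Ch,CPV}.

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$. It
is the union of a compact part $M_0$, which contains the smooth and
possibly empty boundary $\partial M$, and an end $[r_0,\infty)\times S$.
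Here $r_0>1$, $S$ is a closed manifold, and $g=dr^2+\sigma(r)$ on the
end. Let $P=-\Delta_g+V$ with Dirichlet conditions, where $V$ is smooth,
bounded and nonnegative.

Fix a smooth density $d\theta$ on $S$ and write the volume element of
the end as $\mu\,dr\,d\theta$. Then
\[
\mu^{1/2}P\mu^{-1/2}=-\partial_r^2+\Lambda_r+W,\qquad
\la\Lambda_r\phi,\phi\ra=\int_S|d\phi|^2_{\sigma(r)}\,d\theta,
\]
where $W$ is the sum of $V$ and a potential determined by $g$. We assume
that for some $c,C,\delta>0$ and all $\xi\in T^*S$,
\begin{equation}\label{end}
-\partial_r|\xi|^2_{\sigma(r)}\ge\frac cr|\xi|^2_{\sigma(r)},\qquad
|W|\le C,\qquad|\partial_rW|\le Cr^{-1-\delta}.
\end{equation}
The conditions on $g$ and $V$ in \cite{Ch}, written there in coordinates
on $S$, include these.

A \emph{ray} is a unit speed generalized geodesic in the sense of
Melrose and Sj\"ostrand, defined for all real times. Let $K$ be the
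union, in phase space, of the bounded rays. The assumption of one
trapped orbit means that $K$ consists of one closed ray $\gamma$ over
$M_0$ and its time reversal. We assume that $\gamma$ meets $\partial M$
only transversally, and that it is hyperbolic: no eigenvalue of its
linearized Poincar\'e map has modulus one. Its period is denoted by $L$.
Other rays may touch $\partial M$ to any order.

\subsection{The Main Result}
For $s>\frac12$, let $\rho_s$ be a smooth function equal to
$\la\dist_g(\cdot,x_0)\ra^{-s}$ outside a compact set, with $x_0$ fixed.

\begin{theorem}[{\cite[Theorem 1]{Ch}}]\label{smoothing}
Under these assumptions, given $T>0$ and $\epsilon>0$, there is a
constant $C$ such that every $u_0\in L^2(M)$ satisfies
\[
\int_0^T\|\rho_se^{-itP}u_0\|^2_{H^{1/2-\epsilon}(M)}\,dt
\le C\|u_0\|^2_{L^2(M)}.
\]
\end{theorem}

The substance of this theorem is the resolvent bound of Theorem
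\ref{resolvent} below, which we prove with the same single logarithm as
in \cite{Ch}. That paper goes on to apply these two theorems to wave
decay and to nonlinear equations; we do not revisit those deductions.

Doi \cite{Doi} showed that trapping rules out $\epsilon=0$, and Burq
\cite{Bur} obtained the estimate with $\epsilon>0$ outside suitable
unions of convex obstacles. The proof in \cite{Ch} glues the
non-trapping bound of \cite{CPV} to the estimate near $\gamma$ from
\cite{Ch1,Ch2}. That estimate rests on a normal form or a quantum
monodromy operator, conjugation by weights in a two-parameter calculus,
and a three-lines argument as in \cite{Bur,BZ}.

Logarithmic bounds were later proved for much more general trapped sets,
without reflections. These proofs use dispersive estimates over
logarithmic times \cite{NZ1} or escape functions in exotic symbol
classes \cite{WZ,NZ2}, and the results can be transferred between
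geometries by gluing \cite{DV}. The closest works to this note are those
of Dyatlov \cite{Dya} and Hintz--Vasy \cite{HV}, whose short arguments
stay within the standard calculus. They require stable and unstable
manifolds of codimension one, which here means $n=2$, and the $L^2$
bounds proved by those arguments lose a power of the frequency.

Our argument runs as follows. Let $h$ be the inverse frequency, and let
$F$ be the half-wave propagator over one period, followed by a cutoff.
Let $X$ and $Y$ quantize defining functions of the unstable and stable
manifolds. Egorov's theorem says that $F$ shrinks $X$, and $F^*$ shrinks
$Y$, by a fixed factor, up to $O(h)$. We iterate these \emph{norm
inequalities}, so that no symbol is ever propagated for a long time. We
find that $XF^N$ and $YF^{*N}$ are $O(h)$ for some
$N\sim\log(1/h)$. If the resolvent bound failed, there would be a vector
almost fixed by $F^N$. As $F$ is a contraction, this vector would be
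almost fixed by $F^{*N}$ too. That violates the uncertainty principle
for $X$ and $Y$.

The use of quantized defining functions and their commutator comes from
\cite{WZ,HV,Dya}. Applying a cut-off propagator logarithmically many
times to a quasimode is familiar from \cite{NZ1,DJ}. Inequality
\eqref{sqrtN} is a discrete form of the square root gain in \cite{BZ},
and \eqref{ccr} is the way commutation relations are written in the
resolvent algebra of Buchholz--Grundling \cite{BG}. Steps 1 and 2 below
are versions of known arguments: a Morawetz multiplier estimate at
infinity (compare \cite{CV,CPV}) and geometric control \cite{BLR}.

Besides the pseudodifferential calculus we quote four classical results,
each stated where it is used. They are the Melrose--Sj\"ostrand theorem,
Egorov's theorem, the stable manifold theorem and Kato's smoothing
inequality.

\section{Resolvent estimates}

Unlabelled norms are $L^2$ norms or operator norms on $L^2$, and the
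symbols $O$ and $o$ refer to them.

\begin{theorem}\label{resolvent}
For each $s>\frac12$ there are $C$ and $\lambda_0$ such that
\begin{equation}\label{res}
\|\rho_s(P-\lambda^2-i\epsilon)^{-1}\rho_s\|
\le C\,\frac{\log\lambda}{\lambda},
\qquad\lambda\ge\lambda_0,\quad\epsilon\in\R\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{remark}
With $\lambda^2=E/h^2$ this is \cite[Proposition 2.2]{Ch}. For fixed
$\epsilon$, the spectral theorem handles the energies
$\tau\le\lambda_0^2$. This gives the bound
$C\la\tau\ra^{-1/2}\log(2+|\tau|)$ for all $\tau\in\R$, which is
\cite[Theorem 3]{Ch}.
\end{remark}

Extend $r$ smoothly to $M$, with $1\le r\le r_0$ on $M_0$. Since
$\dist_g(\cdot,x_0)=r+O(1)$, the function $r^{s'}\rho_s$ is bounded and
Lipschitz for $s'\le s$. In both theorems we may therefore replace
$\rho_s$ by
\[
\rho=r^{-s}\le1,\qquad\text{with }1<2s\le1+\delta .
\]

\begin{proof}[Proof of Theorem \ref{resolvent}]
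Suppose \eqref{res} is false. Then along a sequence $\lambda\to\infty$
there are $\epsilon\in\R$ and $u\in\Dom P$ with
\[
(P-\lambda^2-i\epsilon)u=f,\qquad\|\rho u\|=1,\qquad
\|\rho^{-1}f\|=\lambda\eta,\qquad\eta=o(1/\ell).
\]
Here and below $\ell=\log\lambda$ and $h=1/\lambda$. The imaginary part
of $\la f,u\ra$ gives
\begin{equation}\label{eps}
|\epsilon|\le|\epsilon|\,\|u\|^2\le\lambda\eta .
\end{equation}
We reach a contradiction in four steps. The first three localize the
problem near one point of the orbit.

\step{Step 1: Removing the end.}

Put $\tu=\mu^{1/2}u$, $\tf=\mu^{1/2}f$ and $r_1=r_0+2$. In the next
lemma, $|\cdot|$ and $\la\cdot,\cdot\ra$ refer to $L^2(S,d\theta)$,
primes denote $\partial_r$, and integrals are in $r$.

\begin{lemma}\label{exterior}
We have $\int_{r_1}^\infty\rho^2(|\tu|^2+h^2|\tu'|^2)\le C(\eta+h^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal E=|\tu'|^2+\la\Lambda_r\tu,\tu\ra$ and
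$0\le m\in C_c^\infty((r_0,\infty))$. Pair the equation with $m\tu$ and
with $2m\tu'+m'\tu$, and take real parts:
\begin{equation}\label{I}
\int m\,\mathcal E=\int\Big((\lambda^2m+\tfrac12m'')|\tu|^2
+m\re\la\tf-W\tu,\tu\ra\Big),
\end{equation}
\begin{multline}\label{II}
\int\Big(2m'|\tu'|^2-m\la\Lambda_r'\tu,\tu\ra\Big)\\
=\int\Big(m\la W'\tu,\tu\ra+\tfrac12m'''|\tu|^2
+\re\la\tf+i\epsilon\tu,\,2m\tu'+m'\tu\ra\Big).
\end{multline}
Both identities extend to $m\ge0$ vanishing near $r_0$ and bounded with
all derivatives. Indeed, multiply $m$ by a decreasing cutoff $\psi(r/k)$
and let $k\to\infty$. Then \eqref{I} shows that $\mathcal E$ is
integrable at infinity, and the term with $\Lambda_r'\le0$ converges
monotonically.

Use \eqref{I} with $m$ equal to $1$, and then to $\rho^2$, on
$r\ge r_0+\frac12$. This gives
\[
\int_{r_0+1/2}^\infty\mathcal E\le C\lambda^2\|u\|^2,\qquad
\int_{r_0+1/2}^\infty\rho^2\mathcal E\le C\lambda^2 .
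\]
Next use \eqref{II} with $m$ nondecreasing, supported in
$r\ge r_0+\frac12$, and equal to $1-r^{1-2s}$ for $r\ge r_0+1$. By
\eqref{end} and \eqref{eps},
\[
\int_{r_0+1}^\infty\rho^2\mathcal E
\le C\big(1+\lambda^2\eta+\lambda|\epsilon|\,\|u\|^2\big)
\le C(1+\lambda^2\eta).
\]
Finally, use \eqref{I} with $m$ supported in $r\ge r_0+1$ and equal to
$\rho^2$ for $r\ge r_1$. It gives the same bound for
$\lambda^2\int_{r_1}^\infty\rho^2|\tu|^2$.
\end{proof}

Let $P'>0$ be the Dirichlet realization of $P$ on the compact manifold
$M'=\{r\le r_1+L+3\}$. Choose a cutoff $\zeta(r)$ equal to $1$ for
$r\le r_1+L+1$ and to $0$ for $r\ge r_1+L+2$. Set
\[
v=\zeta u,\qquad D=\sqrt{P'},\qquad U=e^{-iL(D-\lambda)} .
\]
By \eqref{eps} and Lemma \ref{exterior}, $(P'-\lambda^2)v=f_1+f_2$ with
\[
f_1=\zeta(f+i\epsilon u)=o(\lambda/\ell),\qquad
f_2=[P,\zeta]u=o(\lambda\ell^{-1/2}).
\]
The same lemma and $\|(D+\lambda)^{-1}\|\le h$ give
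\begin{equation}\label{v}
\tfrac12\le\|v\|\le C,\qquad
\|v\|_{L^2(r\ge r_1)}+\|(D-\lambda)v\|=o(\ell^{-1/2}).
\end{equation}
Near the orbit we need a better rate. Evaluating the integral shows that
\[
1-U=\left(\frac i\lambda\int_0^Le^{i\lambda t}\cos(tD)\,dt
-\frac{ie^{i\lambda L}\sin(LD)}{\lambda(D+\lambda)}\right)(P'-\lambda^2).
\]
By finite speed of propagation, $\cos(tD)f_2$ vanishes on $\{r\le r_1\}$
for $0\le t\le L$. Hence
\begin{equation}\label{Uv}
\|v-Uv\|_{L^2(r\le r_1)}\le Lh\|f_1\|+h^2\|f_1+f_2\|=o(1/\ell).
\end{equation}

\step{Step 2: Propagation.}

Rays of $M'$ are continuous curves in the compact space $\Sigma$
obtained from $S^*M'$ by identifying each boundary covector with its
reflection. We use the theory of Melrose and Sj\"ostrand \cite{MS},
\cite[\S24.3 and Theorem 24.5.3]{Hor} in the following form.
\begin{itemize}
\item The set of rays is compact under locally uniform convergence. Two
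rays which agree at some time can be spliced there.
\item For $\phi\in L^2$, the wave front set of $e^{-itD}\phi$, taken up
to the boundary, is a union of rays.
\end{itemize}
Write $\WF(\phi)\subset\Sigma$ for the slice of this wave front set at
$t=0$. It is local in $\phi$, and over the interior it is the usual wave
front set. If it is empty, then $\phi\in\Dom D$.

An \emph{interior operator} is a classical pseudodifferential operator
of order zero whose kernel has compact support in the interior. An
\emph{admissible operator} is the sum of an interior operator and a
smooth function which is locally constant near $\partial M'$. Such an
operator $B$ has a microsupport $\WF(B)\subset\Sigma$, and
$\WF(B\phi)\subset\WF(B)\cap\WF(\phi)$.

\begin{lemma}\label{control}
Let $Q$ be admissible, and let $B$ be an interior operator or the
identity. If every ray through $\WF(B)$ meets the open set
$G=\Sigma\setminus\WF(1-Q)$, then
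\[
\|Bv\|\le C\|Qv\|+o(\ell^{-1/2}).
\]
\end{lemma}

\begin{proof}
We may assume that the rays starting in $\WF(B)$ all meet $G$ at
positive times, or all at negative times. For $B=1$, compactness shows
that all rays meet $G$ in a fixed time interval, which we can translate.
For interior $B$, splicing shows that one of the two alternatives holds
at each point of $\WF(B)$. By compactness it holds nearby, and we use a
microlocal partition of unity.

Each of these rays lies in $G$ at a rational time of the given sign, and
finitely many such times suffice. So there are $t\ne0$ and $k$ such that
each of them lies in $G$ at one of the times $t,2t,\dots,kt$. It follows
that $((1-Q^*)e^{-itD})^kB^*\phi$ has empty wave front set for every
$\phi\in L^2$. By the closed graph theorem, this operator is bounded
from $L^2$ to $\Dom D$. Take adjoints and put
$E=e^{it(D-\lambda)}(1-Q)$. Then
\[
\|BE^kv\|\le C\|D^{-1}v\|=Ch\|v-D^{-1}(D-\lambda)v\|=O(h).
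\]
On the other hand,
$\|v-E^kv\|\le C\|v-Ev\|\le C\|Qv\|+C\|(D-\lambda)v\|$, and \eqref{v}
finishes the proof.
\end{proof}

Fix a cutoff $\omega(r)$ equal to $0$ for $r\le r_1$ and to $1$ for
$r\ge r_1+1$. A ray which misses $\{r>r_1+1\}$ lies in $K$. So Lemma
\ref{control} with $Q=\omega$, together with \eqref{v}, gives
\begin{equation}\label{offK}
Bv=o(\ell^{-1/2})\quad
\text{for interior $B$ with }\WF(B)\cap K=\emptyset .
\end{equation}

\step{Step 3: Localizing at a point of the orbit.}

Fix $z_0\in K$ over the interior of $M$. Let $p=|\xi|_g$, and let
$\kappa$ be the time $L$ map of the reflected Hamiltonian flow of $p$.
By transversality, $\kappa$ is a smooth canonical transformation near
$z_0$. It commutes with the flow and with dilations in the fibres, and
it fixes $K$ pointwise.

\begin{lemma}\label{coordinates}
On a neighbourhood $\Omega\subset T^*M$ of $z_0$ there are coordinates
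$(t,p,x,y)$, with $x,y\in\R^{n-1}$ and $K\cap\Omega=\{p=1,\ x=y=0\}$,
such that:
\begin{enumerate}
\item[(i)] $x\circ\kappa=A_+x$ and $y\circ\kappa^{-1}=A_-y$, where
$A_\pm$ are smooth matrix functions of norm at most some $\nu\in(0,1)$;
\item[(ii)] $t\circ\kappa^{-1}=t$ on $\{x=0\}\cup\{y=0\}$;
\item[(iii)] $\{x_1,y_1\}=1$ on $K\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T_{z_0}S^*M$ the map $d\kappa$ fixes $H_p$, and it has $n-1$
eigenvalues inside the unit circle and $n-1$ outside. The stable
manifold theorem \cite[Theorem III.7]{Shu} provides smooth
$\kappa$-invariant germs of submanifolds $W^s,W^u\subset S^*M$ at $z_0$,
tangent to these two spectral subspaces.

Choose a hypersurface of $S^*M$ containing both; it is transversal to
$H_p$. Choose coordinates on it with $W^s=\{y=0\}$ and $W^u=\{x=0\}$.
Extend $x,y$ to be constant along the flow, let $t$ be the flow time
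from the hypersurface, and make $t,x,y$ homogeneous of degree zero. Then
$H_p=\partial_t$. The map $\kappa$ preserves the sets $\{x=0\}$ and
$\{y=0\}$, and it preserves $t$ on them. This gives (ii), and Taylor's
formula gives the matrices $A_\pm$. Their spectral radii at $z_0$ are
less than one. So (i) holds on a small $\Omega$ after linear changes of
$x$ and of $y$.

The matrix $\Phi=(\{x_i,x_j\})$ satisfies $\Phi=A_+\Phi A_+^{T}$ at
$z_0$, so it vanishes there. Also $\{x_1,p\}=0$. If every $\{x_1,y_j\}$
vanished at $z_0$, then $H_{x_1}$ would be a multiple of
$\partial_t=H_p$ there, which is impossible. After renumbering and
multiplying $y$ by a constant, $\{x_1,y_1\}(z_0)=1$. By the Jacobi
identity this bracket is constant along the flow, which gives (iii).
\end{proof}

Shrink $\Omega$ so that it lies over an interior coordinate patch in
$\{r<r_1\}$. For $a\in C_c^\infty(\Omega)$, let $\Op(a)$ be the
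semiclassical anti-Wick quantization of $a$, cut off to this patch. Real
symbols give self-adjoint operators, and nonnegative symbols give
nonnegative operators. We have $\|\Op(a)\|\le\sup\|a\|$, also for matrix
symbols, and
\[
\Op(a)\Op(b)=\Op(ab)+O(h),\qquad
\tfrac ih[\Op(a),\Op(b)]=\Op(\{a,b\})+O(h);
\]
see \cite[Chapters 4 and 13]{Zwo}. Microlocally near $z_0$, the unitary
operator $e^{-iLD}$ is a Fourier integral operator associated with
$\kappa$; for transversal reflections see \cite{GM,ZZ}. Thus Egorov's
theorem holds:
\begin{equation}\label{egorov}
U^*\Op(a)U=\Op(a\circ\kappa)+O(h)
\quad\text{if }a,\ a\circ\kappa\in C_c^\infty(\Omega).
\end{equation}

Let $b\in C_c^\infty(\Omega)$, and let $B$ be an interior operator whose
principal symbol equals $b$ on $S^*M$. Dividing the difference of the
symbols by $p^2-1$, as in the usual elliptic estimate, we get
\[
B-\Op(b)=O(1)(h^2P'-1)+O(1)D^{-1}+O(h).
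\]
Hence $Bv=\Op(b)v+O(h)$, and \eqref{offK} yields
\begin{equation}\label{small}
\Op(b)v=\begin{cases}
o(\ell^{-1/2})&\text{if $b=0$ near $K$},\\
o(1)&\text{if $b=0$ on $K$}.
\end{cases}
\end{equation}
The second line follows from the first by approximating $b$ uniformly.

It now suffices to prove that
\begin{equation}\label{goal}
\Op(a)v\to0\quad
\text{for some $a\in C_c^\infty(\Omega)$ equal to $1$ near $z_0$.}
\end{equation}
Indeed, \eqref{goal} gives an interior operator $B$, microsupported in
$\Omega$ and microlocally the identity near $z_0$, with $Bv\to0$. Take
one such operator for each of the at most two components of $K$, with
disjoint microsupports, and let $Q$ be their sum plus $\omega$. Every
ray meets $\Sigma\setminus\WF(1-Q)$. Lemma \ref{control} then gives
$v\to0$, contrary to \eqref{v}.

\step{Step 4: The contraction.}

Take a coordinate box $\Omega'$ centred at $z_0$ and a real
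$\tilde\chi\in C_c^\infty(\Omega)$ equal to $1$ on
$\Omega'\cup\kappa(\Omega')\cup\kappa^{-1}(\Omega')$. Choose a real
$a\in C_c^\infty(\Omega')$ which equals $1$ near $z_0$ and has the form
$\alpha(t)$ near $K$. Then choose $\chi\in C_c^\infty(\Omega';[0,1])$
equal to $1$ near $K\cap\supp a$. Since $\kappa$ fixes $K$, we can
arrange that $a=\alpha(t)$ on $\supp\chi\cup\kappa^{-1}(\supp\chi)$. Set
\begin{gather*}
J=\Op(\chi),\qquad F=JU,\qquad w=\Op(a)v,\\
X=\Op(\tilde\chi x),\qquad Y=\Op(\tilde\chi y).
\end{gather*}
Thus $0\le J\le1$ and $\|F\|\le1$, while $X$ and $Y$ are columns of
bounded self-adjoint operators. Let $N$ be the least integer with
$\nu^N\le h$, so that $N=O(\ell)$.

By \eqref{egorov} and Lemma \ref{coordinates}(i),
\[
XF=U\Op\big((\chi\circ\kappa)A_+\big)X+O(h),\qquad
YF^*=U^*\Op(\chi A_-)Y+O(h).
\]
Therefore $\|XF^{k+1}\|\le\nu\|XF^k\|+Ch$, and likewise for $Y$ and
$F^*$. By induction,
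\begin{equation}\label{decay}
\|XF^k\|+\|YF^{*k}\|\le C(\nu^k+h)\qquad\text{for all }k\ge0 .
\end{equation}

\begin{lemma}\label{fixed}
We have $F^Nw=w+o(1)$ and $F^{*N}w=w+o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{coordinates}(ii), the function
$\chi\,(a-a\circ\kappa^{-1})$ vanishes on $\{y=0\}$ and on $\{x=0\}$. By
Taylor's formula in $y$ it equals $\sum_jy_jb_j$, where the
$b_j\in C_c^\infty(\Omega')$ vanish on $\{x=0\}$, and hence on $K$. By
\eqref{egorov} and \eqref{Uv},
$Fw=\Op(\chi\,(a\circ\kappa^{-1}))v+o(1/\ell)$. So
\[
w-Fw=(1-J)w+\sum_jY_j\Op(b_j)v+o(1/\ell).
\]
Apply $\sum_{k<N}F^k$, which turns the left side into $w-F^Nw$. The last
term contributes $o(N/\ell)=o(1)$. The middle term also contributes
$o(1)$, because $\sum_{k<N}\|F^kY_j\|\le C$ by the adjoint of
\eqref{decay}, and $\Op(b_j)v=o(1)$ by \eqref{small}.

For the first term, let $e$ be a unit vector and $e_k=F^{*k}e$. Since
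$0\le1-J\le1-J^2=1-FF^*$, we have
\[
\sum_{k<N}\la(1-J)e_k,e_k\ra
\le\sum_{k<N}\big(\|e_k\|^2-\|e_{k+1}\|^2\big)\le1 .
\]
The Cauchy--Schwarz inequality, applied to $\sum_{k<N}\la(1-J)w,e_k\ra$,
now gives
\begin{equation}\label{sqrtN}
\Big\|\sum_{k<N}F^k(1-J)w\Big\|^2\le N\la(1-J)w,w\ra .
\end{equation}
The symbol $b=(1-\chi)a^2$ vanishes near $K$. Take
$\tilde b\in C_c^\infty(\Omega)$ equal to $1$ on $\supp b$ and vanishing
near $K$. By \eqref{small},
\[
\la(1-J)w,w\ra=\la\Op(b)v,\Op(\tilde b)v\ra+O(h)=o(1/\ell).
\]
This proves the first assertion. The second follows because
$\|F^{*N}\|\le1$:
\[
\|w-F^{*N}w\|^2\le2\re\la w-F^Nw,w\ra=o(1).\qedhere
\]
\end{proof}

To finish, introduce the uniformly bounded operators
\[
R_X=(1+ih^{-1/2}X_1)^{-1},\qquad R_Y=(1+ih^{-1/2}Y_1)^{-1},\qquad
Z=\tfrac ih[X_1,Y_1].
\]
By \eqref{decay}, $(1-R_X)F^N=ih^{-1/2}R_XX_1F^N=O(h^{1/2})$, and
similarly $(1-R_Y)F^{*N}=O(h^{1/2})$. Lemma \ref{fixed} therefore gives
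\[
R_Xw=w+o(1),\qquad R_Yw=w+o(1).
\]
Lemma \ref{coordinates}(iii) and \eqref{small} give
\[
Zw-w=\Op\big((\{x_1,y_1\}-1)a\big)v+O(h)=o(1).
\]
But $[R_X^{-1},R_Y^{-1}]=iZ$, and so
\begin{equation}\label{ccr}
R_XR_Y-R_YR_X=i\,R_XR_Y\,Z\,R_YR_X .
\end{equation}
Applied to $w$, the left side is $o(1)$ and the right side is $iw+o(1)$.
Hence $w\to0$. This is \eqref{goal}, and Theorem \ref{resolvent} is
proved.
\end{proof}

\section{Proof of Theorem \ref{smoothing}}

We use Kato's smoothing inequality \cite{Kat},
\cite[Theorems XIII.25 and XIII.30]{RS}. For a self-adjoint $P$, a
bounded operator $A$ and an interval $I$, it states that
\[
\int_\R\|Ae^{-itP}\mathbf 1_I(P)\phi\|^2\,dt
\le C\sup_{\tau\in I,\ \epsilon'>0}
\|A(P-\tau-i\epsilon')^{-1}A^*\|\,\|\phi\|^2,
\]
with an absolute constant $C$.

Assume $\|u_0\|=1$ and $\epsilon<\frac12$, and fix $j_0\ge1$ with
$2^{j_0}\ge\lambda_0$. For $j\ge j_0$ put
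$u_j=e^{-itP}\mathbf 1_{[4^j,4^{j+1})}(P)u_0$. Kato's inequality and
Theorem \ref{resolvent} give
\[
\|\rho u_j\|^2_{L^2(\R;L^2)}\le Cj2^{-j},\qquad
\|\rho Pu_j\|^2_{L^2(\R;L^2)}\le Cj2^{3j}.
\]
Since $|\nabla\rho|\le C\rho$, integration by parts shows that
\[
\|\rho\phi\|_{H^1}^2\le C\|\rho\phi\|^2+\|\rho P\phi\|\,\|\rho\phi\|,
\qquad\phi\in\Dom P .
\]
Thus $\|\rho u_j\|^2_{L^2(\R;H^1)}\le Cj2^j$, and by interpolation
\[
\|\rho u_j\|_{L^2(\R;H^{1/2-\epsilon})}\le Cj^{1/2}2^{-\epsilon j}.
\]
These bounds are summable in $j$. The remaining term
$\rho e^{-itP}\mathbf 1_{[0,4^{j_0})}(P)u_0$ is bounded in $H^1$
uniformly in $t$, and hence in $L^2([0,T];H^{1/2-\epsilon})$. \qed

\end{document}
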